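\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[left=3cm,right=3cm,top=3.3cm,bottom=3.3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\disc}{disc}

\title[The periodicity test for Ruban continued fractions]{Upper and lower bounds in the periodicity test for $\ell$-adic continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Capuano, Veneziano and Zannier proved that finitely many complete quotients decide whether the Ruban continued fraction of a quadratic irrational in $\Q_\ell$ is periodic. Their bound grows like $\Delta^{3/2}$ with the discriminant, and a recent divisor count lowers it to $\Delta^{1/2+o(1)}$. We obtain $O_\ell(\Delta^{5/11})$ for every prime $\ell$, and an exponent which tends to $1/3$ as $\ell$ grows. For large $\ell$ we prove a logarithmic bound for almost all discriminants. We also show that no logarithmic bound holds in general: for every $\ell$, the number of steps can be as large as a constant times the square of the logarithmic height.
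\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem, the classical continued fraction of every real quadratic irrational is periodic. The situation is different for the $\ell$-adic continued fractions of Ruban \cite{Ruban}. Here the integral part $\lfloor\alpha\rfloor_\ell$ of $\alpha\in\Q_\ell$ is the element $a\in\Z[1/\ell]\cap[0,\ell)$ with $|\alpha-a|_\ell<1$, and the partial and complete quotients are given by
\[
\alpha_0=\alpha,\qquad a_n=\lfloor\alpha_n\rfloor_\ell,\qquad \alpha_{n+1}=1/(\alpha_n-a_n).
\]
Laohakosol \cite{Lao} described the expansions of rational numbers, and Ooto \cite{Ooto} found quadratic irrationals whose expansion is not periodic. We refer to \cite{Romeo} for a survey.

\medskip

Capuano, Veneziano and Zannier \cite[Theorem 1.3]{CVZ} showed that periodicity can be decided. Let $\alpha\in\Q_\ell$ be a quadratic irrational with minimal polynomial $AU^2+BU+C$ over $\Z$, and write
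\[
B^2-4AC=\ell^{2g}\Delta\quad\text{with }\ell\nmid\Delta,\qquad M=\lceil g/2\rceil+2 .
\]
We call $\Delta$ the \emph{discriminant} of $\alpha$. If $\Delta<0$ the expansion is never periodic, so we assume $\Delta>0$ throughout. Let $N_\alpha$ be the first index $n$ such that either $\alpha_n$ has no positive real embedding, or $\alpha_n$ equals an earlier complete quotient. The expansion is not periodic in the first case and is periodic in the second, and \cite[Theorem 6.5 and Remark 6.8]{CVZ} give
\[
N_\alpha\ll M+|B|+\Delta^{3/2}.
\]

The last term bounds the number of possible complete quotients of negative norm. Capuano, Murru and Terracini \cite{CMT} used the same count for Browkin's continued fractions. In that setting Barbero, Murru and Urani \cite[Section 4]{BMU} have recently replaced it by a divisor sum of size $\Delta^{1/2+o(1)}$. Their argument applies to Ruban's expansion as well, and gives the best previous bound known to us. For fixed $\ell$ there really are $\gg\Delta^{1/2}$ candidates, so counting them cannot give a smaller exponent.

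Our main result goes below this exponent.

\begin{thm}\label{T.main}
For every prime $\ell$ there is a number $\theta_\ell<5/11$, with $\theta_\ell=\frac13+O\big(\frac{\log\log\ell}{\log\ell}\big)$ as $\ell\to\infty$, which has the following property. For every $\theta>\theta_\ell$ there is a constant $c=c(\ell,\theta)$ such that, for every quadratic irrational $\alpha\in\Q_\ell$ as above, the following hold with $K=c\Delta^\theta$.
\begin{enumerate}
\item[(i)] The expansion of $\alpha$ is periodic if and only if $\alpha_n$ has negative norm for all $n$ with $M\le n\le M+K$. In this case the pre-period has length at most $M$ and the period has length at most $K$. In fact, at most $K$ numbers of discriminant $\Delta$ have a purely periodic expansion.
\item[(ii)] We have $N_\alpha\le M+c|B|^{1/3}+K$.
\end{enumerate}
\end{thm}

For a rational number, the corresponding test of \cite{CVZ} takes a number of steps which is at most linear in the logarithmic height $h(\alpha)$. One would like the same bound in the quadratic case. When $\ell$ is large, we prove it for the test in part (i) and almost all discriminants.

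\begin{thm}\label{T.almost}
Let $\ell>10^9$ be a prime. There is $\eps>0$ such that the following holds for all but $O_\ell(X^{1-\eps})$ positive integers $\Delta\le X$. Every $\alpha\in\Q_\ell$ of discriminant $\Delta$ has a complete quotient $\alpha_n$ of positive norm with $M\le n\le M+2\log_2\Delta$. In particular, no number of discriminant $\Delta$ has a periodic expansion.
\end{thm}

Note that a positive proportion of the integers occur as discriminants, for instance all non-squares congruent to $1$ modulo $8\ell$. Our last result shows that the logarithmic bound is false if no exceptions are allowed.

\begin{thm}\label{T.lower}
For every prime $\ell$ there are $c_\ell>0$ and infinitely many quadratic irrationals $\alpha\in\Q_\ell$, with $M=2$, such that the $\alpha_n$ with $0\le n\le c_\ell h(\alpha)^2$ are distinct and have negative norm. For these numbers $N_\alpha>c_\ell h(\alpha)^2$.
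\end{thm}

Thus $K$ cannot be $o((\log\Delta)^2)$ in Theorem~\ref{T.main}. A gap remains between the two bounds: we do not know whether some power of $\log\Delta$ always suffices.

\medskip

The upper bounds rest on the following observation. As long as the norms stay negative, the partial quotients locate a number both $\ell$-adically and in the reals. So the numbers which pass the test for a long time lie in few small boxes (Section~\ref{S.words}). On the other hand, quadratic forms of one discriminant cannot be too crowded. This second fact, and its use in a second moment, come from Linnik's ergodic method \cite{Linnik}, for which we follow Einsiedler, Lindenstrauss, Michel and Venkatesh \cite{ELMV}. The three theorems are proved in Sections~\ref{S.fixed}, \ref{S.varying} and~\ref{S.lower}, and Section~\ref{S.algo} describes the resulting algorithm.

\section{General properties of quadratic expansions}

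From now on implied constants may depend on $\ell$ and on the exponents $s,\theta,\eps$. We write $v$ for the $\ell$-adic valuation and $\beta'$ for the conjugate of a quadratic irrational $\beta$.

For $n\ge1$ the partial quotient $a_n$ lies in the set of \emph{digits}
\[
\cA=\{a\in\Z[1/\ell]:0<a<\ell,\ |a|_\ell>1\}.
\]
We put $e(a)=-v(a)$, so that $a\ge\ell^{-e(a)}$. A \emph{word} is a finite, possibly empty, sequence $w=(a_0,\dots,a_{m-1})$ of digits. We set $e(w)=\sum e(a_i)$ and
\[
T(a)=\begin{pmatrix}a&1\\1&0\end{pmatrix},\qquad
T(w)=T(a_0)\cdots T(a_{m-1})=\begin{pmatrix}p&p'\\q&q'\end{pmatrix}.
\]
Then $pq'-p'q=(-1)^m$ and $|p|_\ell=\ell^{e(w)}>|p'|_\ell$. If $|\gamma|_\ell>1$, the expansion of
\[
[w,\gamma]=\frac{p\gamma+p'}{q\gamma+q'}
\]
begins with $w$ and has $\gamma$ as its $m$-th complete quotient.

A matrix in $\mathrm{GL}_2(\Z[1/\ell])$ of determinant $\pm1$ preserves the discriminant of a binary quadratic form and its primitivity over $\Z[1/\ell]$. Hence all the $\alpha_n$ have the same discriminant $\Delta$. Also, since $a_n\ge0$, every real embedding $\iota$ of $\Q(\alpha)$ satisfies
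\begin{equation}\label{E.sign}
\iota(\alpha_n)<0\ \Longrightarrow\ \iota(\alpha_{n+1})<0 .
\end{equation}

\subsection{Reduced numbers}
A quadratic irrational $\beta\in\Q_\ell$ is \emph{reduced} if $|\beta|_\ell>1>|\beta'|_\ell$. In this case $\beta^*=-1/\beta'$ is reduced as well. The next lemma is essentially known; see \cite[Proposition 5.1]{CVZ}, and \cite[Section 3]{CMT} for Browkin's expansion.

\begin{lem}\label{L.reduced}\mbox{}
\begin{enumerate}
\item[(i)] The map $\beta\mapsto\beta_1$ permutes the reduced numbers. Thus $\beta_n$ is defined for all $n\in\Z$, and we have $(\beta^*)_n=(\beta_{-n})^*$.
\item[(ii)] The complete quotient $\alpha_n$ is reduced for every $n\ge M$.
\item[(iii)] A reduced number with a periodic expansion is purely periodic. A purely periodic quadratic irrational is reduced and has negative norm.
\end{enumerate}
\end{lem}

\begin{proof}
If $\beta$ is reduced and $a=\lfloor\beta\rfloor_\ell$, then $-1/\beta_1'=a+1/\beta^*$. So $\beta_1$ is reduced and $((\beta_1)^*)_1=\beta^*$. This means that $\beta\mapsto(\beta_1)^*$ is an involution. Since $\beta\mapsto\beta^*$ is also an involution, (i) follows.

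If $v(\alpha_n-\alpha_n')\ge1$, then both $\alpha_n-a_n$ and $\alpha_n'-a_n$ have positive valuation, so $v(\alpha_{n+1}-\alpha'_{n+1})\le v(\alpha_n-\alpha_n')-2$. As $v(\alpha-\alpha')\le g$, there is $n\le\lceil g/2\rceil$ with $|\alpha_n-\alpha'_n|_\ell\ge1$. Then $|\alpha'_{n+1}|_\ell\le1$, and so $|\alpha'_{n+2}|_\ell=|a_{n+1}|_\ell^{-1}<1$. This proves (ii).

The first claim of (iii) follows from (i), and a purely periodic number is reduced by (ii). Finally, if $\beta=[w,\beta]$ with $w$ non-empty, then $q\beta^2+(q'-p)\beta-p'=0$, so the norm of $\beta$ is $-p'/q<0$.
\end{proof}

Let $\beta$ be reduced, and write its minimal polynomial as $kU^2-bU-k'$ with $k>0$. From $b/k=\beta+\beta'$ and $k'/k=-\beta\beta'$ we see that $b$ is the coefficient of largest $\ell$-adic absolute value. Therefore
\begin{equation}\label{E.ladic}
\ell\nmid b,\qquad |k\beta|_\ell=1,\qquad |k'|_\ell=|\beta'|_\ell,\qquad \Delta=b^2+4kk'.
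\end{equation}
Suppose also that $\beta$ has negative norm, that is $k'>0$. Then $\Delta>16$. We denote the real roots of the polynomial by $x=x(\beta)>0$ and $-y=-y(\beta)<0$. They satisfy
\begin{equation}\label{E.real}
x+y=\frac{\sqrt\Delta}{k},\qquad \frac1x+\frac1y=\frac{\sqrt\Delta}{k'},\qquad\text{so}\qquad \Delta^{-1/2}<x,y<\Delta^{1/2}.
\end{equation}
Passing from $\beta$ to $\beta^*$ exchanges $k$ and $k'$, and $x(\beta^*)=1/y(\beta)$. If $\beta_1$ has negative norm too, then \eqref{E.sign} gives
\begin{equation}\label{E.xrec}
x(\beta)=\lfloor\beta\rfloor_\ell+1/x(\beta_1).
\end{equation}
For a second number $\hat\beta$ we shall write $\hat k,\hat b,\hat k',\hat x,\hat y$.

\subsection{Persistent numbers}

\begin{definition}
A reduced number $\beta$ of discriminant $\Delta$ is \emph{persistent} if $\beta_n$ has negative norm for all $n$ with $|n|\le\log_2\Delta$. We denote by $P(\Delta)$ the number of persistent numbers of discriminant $\Delta$.
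\end{definition}

By Lemma~\ref{L.reduced}, purely periodic quadratic irrationals are persistent, and $\beta^*$ is persistent whenever $\beta$ is. If $r$ consecutive complete quotients are reduced, distinct and of negative norm, then all but at most $2\log_2\Delta$ of them are persistent, so
\begin{equation}\label{E.run}
r\le P(\Delta)+2\log_2\Delta .
\end{equation}

\begin{lem}\label{L.balance}
If $\beta$ is persistent, there is an integer $i$ with $|i|\le\log_2\Delta$ such that $\ell^{-i}k$ and $\ell^ik'$ are integers not exceeding $\ell\sqrt\Delta$.
\end{lem}

\begin{proof}
By \eqref{E.ladic}, \eqref{E.xrec} and \eqref{E.real} we have $|k|_\ell\le\lfloor\beta\rfloor_\ell<x<\sqrt\Delta/k$. So the part of $k$ prime to $\ell$ is less than $\sqrt\Delta$. Using $\beta^*$, we get the same for $k'$. If $k>\ell\sqrt\Delta$, then $\ell\mid k$ and $\ell k'<\sqrt\Delta$. We then replace $(k,k')$ by $(k/\ell,\ell k')$, and repeat until $k\le\ell\sqrt\Delta$. The case $k'>\ell\sqrt\Delta$ is symmetric.
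\end{proof}

\section{About the position of persistent numbers}\label{S.words}

\subsection{Bounds for words}
For a word $w$ we put
\[
\|w\|=p+p'+q+q',\qquad \Lambda(w)=\ell^{e(w)}\|w\|.
\]
The empty word has $\Lambda=2$. If we append a digit $a$, then $\|wa\|=\|w\|+a(p+q)$, so
\begin{equation}\label{E.append}
\|w\|\le\|wa\|\le(\ell+1)\|w\| .
\end{equation}

\begin{lem}\label{L.mu}
A word of length $m$ satisfies $pq'+p'q\ge\|w\|^2(2+m\ell)^{-6}$.
\end{lem}

\begin{proof}
Let $m$ be even. Since $T(a)T(\tilde a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)\left(\begin{smallmatrix}1&0\\\tilde a&1\end{smallmatrix}\right)$, the matrix $T(w)$ is a product of $m$ such elementary matrices, and $\mu=\min(p,q')\ge1$. Multiplying a non-negative row or column by one of them increases either ratio of its entries by at most $\ell$. Starting from the rows and the columns of the identity, we find $p',q\le m\ell\mu$. Now $pq'=1+p'q$ gives $\max(p,q')\le(1+m^2\ell^2)\mu$. Hence $\|w\|\le(2+m\ell)^2\sqrt{pq'}$.

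Let $m$ be odd, and write $w=\tilde wa$. The product $p'q$ for $w$ is at least the product $pq'$ for $\tilde w$, so the claim follows from the even case and \eqref{E.append}.
\end{proof}

We define
\[
\sigma_\ell=\inf\Big\{s:\sum_w\Lambda(w)^{-s}<\infty\Big\},\qquad \theta_\ell=\frac{\sigma_\ell}{\sigma_\ell+2}.
\]
The next proposition gives the estimates for $\theta_\ell$ stated in Theorem~\ref{T.main}.

\begin{prop}\label{P.sigma}
We have $1\le\sigma_\ell<5/3$ for every $\ell$, and $\sigma_\ell<8/7$ for $\ell>10^9$. For all large $\ell$ we have $\sigma_\ell\le1+\log\log\ell/\log\ell$.
\end{prop}

\begin{proof}
There are $(\ell-1)\ell^e$ digits with $e(a)=e$. So the words of length one already show that $\sigma_\ell\ge1$. For $1<s\le2$ put
\[
S=\sum_{a\in\cA}\ell^{-se(a)}=\frac{\ell-1}{\ell^{s-1}-1}.
\]
Cut $[0,\ell]$ into $\ell^e$ equal intervals. The digits with $e(a)=e$ are the interior points which divide these intervals into $\ell$ equal parts. The mean of a convex function at $1,\dots,\ell-1$ is at most its mean on $[\frac12,\ell-\frac12]$, which is at most its mean on $[0,\ell]$. Applying this to each interval after rescaling, we get for every convex $\varphi\ge0$
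\begin{equation}\label{E.convex}
\sum_{a\in\cA}\ell^{-se(a)}\varphi(a)\le\frac S\ell\int_0^\ell\varphi(\xi)\,d\xi .
\end{equation}

Let $0<c\le1$, and suppose that both numbers
\begin{equation}\label{E.two}
Sc^s\qquad\text{and}\qquad \frac{S}{\ell(s-1)}\big(c^{1-s}-(c+\ell)^{1-s}\big)
\end{equation}
are at most $\rho<1$. Then for $U,V\ge0$, not both zero,
\[
\sum_{a\in\cA}\ell^{-se(a)}\big((a+c)U+V\big)^{-s}\le\rho\,(U+cV)^{-s}.
\]
Indeed, by homogeneity we may work on the segment $U+cV=1$. There the left side is convex, and at the two endpoints it is bounded by the numbers \eqref{E.two}. Now put $\psi(w)=p+q+c(p'+q')\le\|w\|$. Since $\psi(wa)=(a+c)(p+q)+p'+q'$, induction shows that the sum of $\ell^{-se(w)}\psi(w)^{-s}$ over the words of length $m$ is at most $\rho^m$. So $\sum\Lambda(w)^{-s}$ converges. As the condition is open in $s$, we get $\sigma_\ell<s$.

Take $s=5/3$. For $\ell=2$ and $c=0.7$ the numbers \eqref{E.two} are less than $0.94$ and $0.97$. For $\ell=3$ and $c=0.65$ they are less than $0.91$ and $0.85$. For $\ell\ge5$ we have $S=\ell^{1/3}+(\ell^{1/3}+1)^{-1}\le\frac54\ell^{1/3}$, so $\frac3{2\ell}S^{7/5}\le2.1\,\ell^{-8/15}<1$, and any $c$ slightly smaller than $S^{-3/5}$ works.

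For the other two bounds, note that $\|w\|\ge p\ge\prod_i(1+a_{2i}a_{2i+1})$ if $w$ has even length. By \eqref{E.append}, the words of odd length contribute to the series at most $S$ times as much as those of even length. Using \eqref{E.convex} twice, we find
\[
\sum_{a,\tilde a\in\cA}\frac{\ell^{-se(a)-se(\tilde a)}}{(1+a\tilde a)^s}
\le\frac{S^2}{\ell^2(s-1)}\int_0^\ell\min\Big(\ell,\frac1\xi\Big)d\xi
\le\frac{1+2\log\ell}{(s-1)(\ell^{s-1}-1)^2}.
\]
So $\sigma_\ell<s$ whenever the last quotient is less than $1$. This holds for $s=8/7$ if $\ell>10^9$, and for $s=1+\log\log\ell/\log\ell$ if $\ell$ is large.
\end{proof}

\subsection{A partition into cells}
Let $\cP_X$ be the set of persistent numbers with $X/2<\Delta\le X$.

\begin{prop}\label{P.cells}
Let $s>\sigma_\ell$. For each $Y$ with $2\le Y\le X$ there is a partition of $\cP_X$ into sets, called $Y$-cells, with the following properties.
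\begin{enumerate}
\item[(i)] The number of $Y$-cells is $O(Y^s(\log X)^7)$.
\item[(ii)] For each $Y$-cell there are an integer $u\ge0$ and $\eta\in(0,1]$, with $\eta\ell^{-u}\le Y^{-2}$, such that any two members satisfy
\[
|1/\beta-1/\hat\beta|_\ell\le\ell^{-u},\qquad |\log(x/\hat x)|\le\eta .
\]
\item[(iii)] If $Y\le\tilde Y\le X$, each $\tilde Y$-cell meets $O((\log X)^7)$ of the $Y$-cells.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\beta\in\cP_X$ have partial quotients $a_0,a_1,\dots$, and let $w=(a_0,\dots,a_{m-1})$ be the longest initial word with $\Lambda(w)\le Y$. By \eqref{E.append} we have $2^{m+1}\le Y<2\Delta$, so $\beta_0,\dots,\beta_m$ have negative norm. Put $x_m=x(\beta_m)$ and $W=Y/\Lambda(w)\ge1$, and let $j$ be the least integer with $\ell^j\ge W^2$. The maximality of $w$ and the minimality of $j$ give
\begin{equation}\label{E.over}
W<(\ell+1)\ell^{e(a_m)},\qquad \ell^j<\ell W^2 .
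\end{equation}
We put two numbers in the same cell when they have the same three labels
\[
w,\qquad 1/\beta_m\bmod\ell^j,\qquad \lfloor(2+m\ell)^6\log x_m\rfloor .
\]

Fix $w$. Since $\ell^{e(a_m)}$ divides $1/\beta_m$, the second label takes at most $\ell(\ell+1)W$ values by \eqref{E.over}. The third takes $O((\log X)^7)$ values by \eqref{E.real}. As $W\le W^s=Y^s\Lambda(w)^{-s}$, summing over $w$ proves (i).

Let $\beta,\hat\beta$ lie in the same cell. For $n<m$ we have
\[
\frac1{\hat\beta_n}-\frac1{\beta_n}=\frac1{\beta_n\hat\beta_n}\Big(\frac1{\beta_{n+1}}-\frac1{\hat\beta_{n+1}}\Big),
\]
so the first inequality of (ii) holds with $u=2e(w)+j$. By \eqref{E.xrec} we have $x=(px_m+p')/(qx_m+q')$, and
\[
\Big|\frac{d\log x}{d\log x_m}\Big|=\frac{x_m}{(px_m+p')(qx_m+q')}\le\frac1{pq'+p'q}.
\]
So by Lemma~\ref{L.mu} the second inequality holds with $\eta=\|w\|^{-2}$. Moreover $\eta\ell^{-u}\le(\Lambda(w)W)^{-2}=Y^{-2}$.

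For (iii), the word $\tilde w$ of a $\tilde Y$-cell determines $w$, which is an initial part of it. If $\tilde w=w$, the second label for $\tilde Y$ determines the one for $Y$. Otherwise $\tilde w$ determines $a_m$, hence $1/\beta_m$ modulo $\ell^{2e(a_m)+1}$, and by \eqref{E.over} at most $(\ell+1)^2$ values remain for the second label. In both cases the third label takes $O((\log X)^7)$ values.
\end{proof}

\section{The case of a given discriminant: Theorem~\ref{T.main}}\label{S.fixed}

\subsection{Pairs of quadratic forms}
We use the following result, which underlies Linnik's basic lemma.

\begin{prop}[{\cite[Proposition 3.4]{ELMV}}]\label{P.ELMV}
Let $Q$ be a non-degenerate integral ternary quadratic form, and let $R=r_1U^2+r_2UV+r_3V^2$ be a non-degenerate integral binary form. Let $f^2$ be the largest square dividing $\gcd(r_1,r_2,r_3)$. Then the isometric embeddings of $(\Z^2,R)$ into $(\Z^3,Q)$ form $O_{Q,\eps}(f\max_i|r_i|^\eps)$ orbits under $\mathrm{SO}_Q(\Z)$.
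\end{prop}

We take for $Q$ the discriminant on the lattice of integral binary forms. Then $\mathrm{SO}_Q(\Z)$ consists of the maps $F\mapsto(\det\gamma)^{-1}F\circ\gamma$ with $\gamma\in\mathrm{GL}_2(\Z)$; see \cite[Section 2.2]{ELMV}. For integral forms $F,\hat F$ of the same discriminant we put
\[
t(F,\hat F)=\tfrac14\disc(F-\hat F).
\]
This is an integer, because the middle coefficients have the same parity.

\begin{lem}\label{L.pairs}
Let $t$ be an integer with $0<|t|<\Delta$. There are $O(\gcd(\Delta,t)\Delta^\eps)$ pairs of integral forms $F,\hat F$ of discriminant $\Delta$, with coefficients at most $\ell\sqrt\Delta$ in absolute value, such that $t(F,\hat F)=t$.
\end{lem}

\begin{proof}
Such a pair is an embedding of the form
\[
\disc(UF+V\hat F)=\Delta U^2+(2\Delta-4t)UV+\Delta V^2,
\]
whose discriminant is $16t(t-\Delta)\ne0$. By Proposition~\ref{P.ELMV}, the pairs lie in $O(\gcd(\Delta,t)\Delta^\eps)$ orbits. It is enough to show that each orbit contains $O(\log\Delta)$ of them.

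Fix one pair. Choose real linear forms $L_1,L_2$ of determinant $\pm1$ such that $F=\sqrt\Delta\,L_1L_2$, and write
\[
\hat F=\sqrt\Delta\,(c_1L_1^2+c_0L_1L_2+c_2L_2^2).
\]
Computing the discriminants of $\hat F$ and $F-\hat F$, we get $c_0=1-2t/\Delta$ and $c_1c_2=t(t-\Delta)/\Delta^2$. Thus $|c_1c_2|\ge\Delta^{-2}$.

Suppose that $F\circ\gamma$ and $\hat F\circ\gamma$ both satisfy the bound on the coefficients, and let $\nu_i$ be the euclidean norm of $L_i\circ\gamma$. The bound for $F\circ\gamma$ gives $1\le\nu_1\nu_2\ll1$. So the two unit vectors $(L_i\circ\gamma)/\nu_i$ have determinant $\gg1$ in absolute value. Writing $\hat F\circ\gamma$ in this basis, we obtain $|c_i|\nu_i^2\ll1$ for $i=1,2$. Hence $|c_2|\ll\nu_1^2\ll|c_1|^{-1}$, and $\nu_1$ lies in one of $O(\log\Delta)$ intervals $[\nu,2\nu)$.

Let $L$ be the matrix with rows $L_1,L_2$. When $\nu_1\in[\nu,2\nu)$, the matrix $\operatorname{diag}(\nu^{-1},\nu)L\gamma$ is bounded and has determinant $\pm1$. So if $\gamma$ and $\tilde\gamma$ give the same interval, then $\gamma^{-1}\tilde\gamma$ is a bounded integer matrix. This leaves $O(1)$ matrices for each interval.
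\end{proof}

\begin{prop}\label{P.count}
For every $\theta>\theta_\ell$ we have $P(\Delta)\ll\Delta^\theta$.
\end{prop}

\begin{proof}
We may assume $\Delta>16$. Let $\sigma_\ell<s<2$, and take $X=\Delta$ and $Y=\Delta^{1/(s+2)}$. We divide the persistent numbers of discriminant $\Delta$ into \emph{classes} according to four data: the $Y$-cell, the integer $\lfloor\log y\rfloor$, the square root $k(\beta-\beta')\in\Q_\ell$ of $\Delta$, and a choice of the integer $i$ of Lemma~\ref{L.balance}. There are $O(Y^s\Delta^\eps)$ classes. To $\beta$ we attach the form
\[
F=\ell^{-i}kU^2-bUV-\ell^ik'V^2 .
\]
It has discriminant $\Delta$ and coefficients at most $\ell\sqrt\Delta$ in absolute value. Together with $i$, it determines $\beta$.

Let $\beta\ne\hat\beta$ lie in the same class, and let $t=t(F,\hat F)=\frac12(\Delta-b\hat b)-k\hat k'-\hat kk'$. In terms of the $\ell$-adic roots and of the real roots,
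\[
t=k\hat k(\beta-\hat\beta)(\beta'-\hat\beta')=k\hat k(x-\hat x)(\hat y-y).
\]
Let $u,\eta$ be as in Proposition~\ref{P.cells}. The first expression shows that $t\neq0$. Since $k\beta$ and $\hat k\hat\beta$ are $\ell$-adic units, it also shows that $\ell^u\mid t$. By \eqref{E.real} we have $k\le\sqrt\Delta/(2\sqrt{xy})$, so the second expression gives
\[
|t|\le\frac\Delta4\cdot\frac{|x-\hat x|}{\sqrt{x\hat x}}\cdot\frac{|y-\hat y|}{\sqrt{y\hat y}}\le\Delta\sinh(\eta/2)\sinh(1/2)<\eta\Delta .
\]
Hence $0<|t|<\Delta$, and $t=\ell^uz$ with $u\le\log_2\Delta$ and $0<|z|\le\Delta/Y^2=Y^s$.

Now $\gcd(\Delta,t)=\gcd(\Delta,z)$, and
\[
\sum_{0<|z|\le Y^s}\gcd(\Delta,z)\le\sum_{d\mid\Delta}d\cdot\frac{2Y^s}{d}\ll Y^s\Delta^\eps .
\]
We sum the bound of Lemma~\ref{L.pairs} over $i$, $u$ and $z$. This shows that there are $O(Y^s\Delta^{3\eps})$ ordered pairs of distinct numbers lying in a common class. By the Cauchy--Schwarz inequality,
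\[
P(\Delta)^2\ll Y^s\Delta^\eps\big(P(\Delta)+Y^s\Delta^{3\eps}\big).
\]
Therefore $P(\Delta)\ll\Delta^{s/(s+2)+2\eps}$. It remains to take $s$ close to $\sigma_\ell$ and $\eps$ small.
\end{proof}

\subsection{Proof of part (i) of Theorem~\ref{T.main}}
By Proposition~\ref{P.count} we can choose $c$ so that $K\ge P(\Delta)+2\log_2\Delta$ for all $\Delta$. If the expansion of $\alpha$ is periodic, then by Lemma~\ref{L.reduced} every $\alpha_n$ with $n\ge M$ is purely periodic and has negative norm. Conversely, if the $\alpha_n$ with $M\le n\le M+K$ have negative norm, then two of them coincide by \eqref{E.run}, and the expansion is periodic. The remaining assertions hold because purely periodic numbers are persistent. \qed

\subsection{Proof of part (ii) of Theorem~\ref{T.main}}
By \eqref{E.sign}, the totally positive complete quotients, if there are any, come first. Every later one has negative norm or has no positive embedding. In view of \eqref{E.run} and Proposition~\ref{P.count}, it suffices to show that $\alpha_n$ is totally positive for only $O(1+|B|^{1/3})$ indices $n\ge M$.

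For totally positive $\alpha_n$, let $k_nU^2-b_nU-k_n'$ be the rational multiple of its minimal polynomial with discriminant $\Delta$ and $k_n>0$. Then $d_n=b_n-\sqrt\Delta$ is positive, and $d_0<|B|$. If $\alpha_{n+1}$ is also totally positive, then $a_n$ is smaller than both real roots, and the substitution $U\mapsto a_n+1/U$ gives
\[
b_{n+1}=b_n-2a_nk_n,\qquad 4k_nk_{n+1}=b_{n+1}^2-\Delta\ge d_{n+1}^2 .
\]
So $d_n<|B|$ for all these $n$. For $n\ge M$ the $b_n$ are strictly decreasing integers, so at most one such index has $d_n<1$.

Fix a square root $\delta\in\Q_\ell$ of $\Delta$. For $n>M$ put $E_n=e(a_{n-1})+e(a_n)$. Since $b_n-k_n(\alpha_n-\alpha_n')=2k_n\alpha_n'$, with $v(k_n)=e(a_n)$ and $v(\alpha_n')=e(a_{n-1})$, we have
\begin{equation}\label{E.congr}
b_n\equiv\pm\delta\pmod{\ell^{E_n}}.
\end{equation}

Let $D\ge1$. Consider the interval of indices $n\ge M$ with $D\le d_n<2D$, and discard its first and last elements. The remaining indices satisfy
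\[
d_{n-1}-d_{n+1}=2a_{n-1}k_{n-1}+2a_nk_n\ge2\sqrt{a_{n-1}a_n}\,d_n\ge2\ell^{-E_n/2}D .
\]
The left sides add up to at most $2D$, so at most $D^{1/3}$ of these indices have $\ell^{E_n}\le D^{2/3}$. For the others, \eqref{E.congr} holds modulo the least power of $\ell$ exceeding $D^{2/3}$, so there are at most $2(D^{1/3}+1)$ of them. Summing over the powers of two $D\le|B|$ completes the proof. \qed

\section{Periodicity for varying discriminant: Theorem~\ref{T.almost}}\label{S.varying}

We now count persistent numbers of all discriminants together. The first step below is a real and $\ell$-adic form of the simplex lemma of Diophantine approximation; compare \cite[Lemma 4]{KTV}.

\begin{prop}\label{P.average}
For every $s>\sigma_\ell$ we have $\sum_{\Delta\le X}P(\Delta)\ll X^{7s/8}(\log X)^{15}$.
\end{prop}

\begin{proof}
It is enough to prove this bound for $\#\cP_X$ with $X$ large. Put $Y=C_0X^{3/4}$ and $Z=X^{1/8}$, where $C_0\ge4$ is a large constant. This time we divide $\cP_X$ into classes according to the $Y$-cell and to $\lfloor\log y\rfloor$. There are $O(Y^s(\log X)^8)$ classes.

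\medskip

\textbf{Step A)} We show that the vectors $(k,b,k')$ of one class lie in a plane through the origin. Take three members, index their data by $i=1,2,3$, and let $z_i\in\Z_\ell$ be their reciprocals. Let $D$ be the determinant with rows
\[
(k_i,b_i,k_i')=k_i\,(1,\ x_i-y_i,\ x_iy_i).
\]
We have $k_i-b_iz_i-k_i'z_i^2=0$ and $z_i\equiv z_1\pmod{\ell^u}$. So a column operation makes the first column divisible by $\ell^u$, and $\ell^u\mid D$. Over the reals, a column operation replaces $x_iy_i$ by
\[
x_iy_i+x_1(x_i-y_i)-x_1^2=(x_i-x_1)(y_i+x_1)=O\big(\eta(x_1+y_1)^2\big).
\]
Since $|x_i-y_i|\ll x_1+y_1$ and $k_i\ll\sqrt X/(x_1+y_1)$, we get $|D|\ll\eta X^{3/2}$. Thus the integer $D\ell^{-u}$ is $O(X^{3/2}Y^{-2})=O(C_0^{-2})$, and it vanishes when $C_0$ is large.

\medskip

\textbf{Step B)} We compare distances between two numbers and between their images under $*$. Define
\[
d(\beta,\hat\beta)=\Big|\frac1\beta-\frac1{\hat\beta}\Big|_\ell\,\frac{|x-\hat x|}{\sqrt{x\hat x}},\qquad\text{so that}\qquad
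d(\beta^*,\hat\beta^*)=|\beta'-\hat\beta'|_\ell\,\frac{|y-\hat y|}{\sqrt{y\hat y}} .
\]
We abbreviate these to $d$ and $d^*$. For any $W$, two members of a $W$-cell have $d\le2W^{-2}$.

Let $\beta\ne\hat\beta$ lie in one class. The resultant of their minimal polynomials,
\[
R=k^2\hat k^2(\beta-\hat\beta)(\beta'-\hat\beta')(\beta-\hat\beta')(\beta'-\hat\beta),
\]
is a non-zero integer. By \eqref{E.ladic} we have $|R|_\ell=|1/\beta-1/\hat\beta|_\ell\,|\beta'-\hat\beta'|_\ell$. We estimate $|R|$ with the real roots, using that $k\hat k\le X/(4\sqrt{xy\hat x\hat y})$ and that $k(x+\hat y)$ and $\hat k(\hat x+y)$ are at most $3\sqrt X$. This gives
\begin{equation}\label{E.sep}
1\le|R|\,|R|_\ell\le3X^2\,d\,d^* .
\end{equation}

By Step A, we can fix for each class a non-trivial integral relation $c_0k+c_1b+c_2k'=0$ satisfied by all its members. It can be rewritten as
\[
-\beta'=\tau(1/\beta)\quad\text{and}\quad y=\tau(1/x),\qquad\text{where}\quad\tau(z)=\frac{c_0z+c_1}{c_1z-c_2}.
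\]
Here $(c_1,c_2)\ne(0,0)$. Since the roots are irrational, the denominators do not vanish and $\tau$ is not constant. Let $\dot\tau$ be the derivative of $\tau$, and put
\[
J(\beta)=|\dot\tau(1/\beta)|_\ell\,\frac{|\dot\tau(1/x)|}{xy}.
\]
We apply the identity $(\tau(z)-\tau(\hat z))^2=\dot\tau(z)\dot\tau(\hat z)(z-\hat z)^2$ in $\Q_\ell$ and in the reals, and obtain
\begin{equation}\label{E.J}
d^*=\sqrt{J(\beta)J(\hat\beta)}\;d .
\end{equation}

\medskip

\textbf{Step C)} Suppose that two distinct members of a class have $J\le Y^2$ and lie in the same $YZ$-cell. Then \eqref{E.J} gives
\[
dd^*\le Y^2d^2\le4Y^{-2}Z^{-4}=4C_0^{-2}X^{-2},
\]
which contradicts \eqref{E.sep}. So a number with $J\le Y^2$ is determined by its class and its $YZ$-cell. By parts (i) and (iii) of Proposition~\ref{P.cells}, there are $O((YZ)^s(\log X)^{15})$ such numbers.

Suppose next that two distinct members of a class have $J>Y^2$, and that $\beta^*$ and $\hat\beta^*$ lie in the same $Z$-cell. Then $dd^*\le Y^{-2}(d^*)^2\le4Y^{-2}Z^{-4}$, and we reach the same contradiction. So each class contains $O(Z^s(\log X)^7)$ numbers with $J>Y^2$. Since $YZ=C_0X^{7/8}$, the proposition follows.
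\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.almost}]
By Proposition~\ref{P.sigma} we may take $s<8/7$ in Proposition~\ref{P.average}. Hence $P(\Delta)=0$ for all but $O(X^{1-\eps})$ values $\Delta\le X$, for some $\eps>0$. If $P(\Delta)=0$, no number of discriminant $\Delta$ is purely periodic, so the complete quotients of $\alpha$ are all distinct. The theorem now follows from \eqref{E.run}.
\end{proof}

\section{An explicit family: Theorem~\ref{T.lower}}\label{S.lower}

Let $r$ be a large even integer. We construct a quadratic irrational of logarithmic height $O(r)$ whose expansion begins with $r$ slowly varying digits, each followed by the same word of length $2r+1$.

\subsection{The repeated word}
Put $z=1/\ell$ and
\[
w=(z,\ z,z^3,\ z,z^3,\ \dots,\ z,z^3+z).
\]
Thus the first digit is followed by $r$ pairs $z,z^3$, and the very last digit is increased by $z$. This choice is in the spirit of the folding lemma for real continued fractions \cite{PS}.

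Let $G=T(z)T(z^3)=\left(\begin{smallmatrix}1+z^4&z\\z^3&1\end{smallmatrix}\right)$. The power $G^r$ is a linear combination of $G$ and the identity, so it has the form $\left(\begin{smallmatrix}g_1&g_2\\z^2g_2&g_3\end{smallmatrix}\right)$. Here $g_1\ge(1+z^4)^r$, $g_2>0$ and $g_3\ge1$. Then
\[
\begin{pmatrix}p&p'\\q&q'\end{pmatrix}=T(z)\,G^r\begin{pmatrix}1&0\\z&1\end{pmatrix}
=\begin{pmatrix}z(g_1+2zg_2+g_3)&zg_2+g_3\\ g_1+zg_2&g_2\end{pmatrix}.
\]
In particular $p'+q=\ell p$. Also $1\le p'<\ell p$, and $p\to\infty$ with $r$, while $|p'|_\ell<|p|_\ell=\ell^{4r+1}$. Since $pq'-p'q=-1$, we obtain the identity
\begin{equation}\label{E.contract}
p\,[a,w,\gamma]+p'=p(a+\ell)-\frac1{p\gamma+p'} .
\end{equation}

\subsection{The varying digits}
Put $n_0=10r$ and $n_1=11r$, which are both even. For $n_0\le n\le n_1$ let
\[
\rho_n=\frac{n_0^2}{n^2-1}\quad(n\text{ even}),\qquad \rho_n=\frac{n^2}{n_0^2}\quad(n\text{ odd}).
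\]
Then $1/1.21\le\rho_n\le1.21$, and $\rho_n\neq\rho_{n_0}$ for $n>n_0$. Let $L=\operatorname{lcm}(1,\dots,12r)$. Each $L^2\rho_n$ is an integer, and $\log L\ll r$ by Chebyshev's estimate.

Let $E$ be the least integer with $\ell^E\ge\ell^5L^2$. Choose an integer $m$ prime to $\ell$ such that $\kappa=mL^2\ell^{-E}$ lies in $[1.3\ell,1.6\ell]$. This is possible because the interval allowed for $m$ has length greater than $2$. Then $|\kappa|_\ell\ge\ell^5$ and
\[
\kappa\rho_n\in\Z[1/\ell],\qquad 1.07\ell<\kappa\rho_n<2\ell,\qquad |\kappa\rho_n|_\ell\ge\frac{\ell^E}{1.21L^2}>\ell^4 .
\]
So $c_n=\kappa\rho_n-\ell$ is a digit, and it does not occur in $w$.

\subsection{Proof of Theorem~\ref{T.lower}}
By the Newton polygon, the equation $\lambda+\lambda^{-1}=p\kappa$ has a root $\lambda\in\Q_\ell$ with $|\lambda|_\ell=|p\kappa|_\ell>\ell^{4r}$. This root is irrational. Otherwise it would be a positive unit of $\Z[1/\ell]$, and we would have $p\kappa=\ell^j+\ell^{-j}$ for some $j\ge0$. As $21\mid L$, one of the primes $3$ and $7$ would then divide $\ell^{2j}+1$, which is impossible.

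Put $\omega=(\lambda^2-1)/(\lambda^2+1)$ and
\[
\zeta_n=\frac{\lambda n_0^2}{(n-1)(n+\omega)}\quad(n\text{ even}),\qquad
\zeta_n=\frac{\lambda n(n-1+\omega)}{n_0^2}\quad(n\text{ odd}).
\]
From $\lambda-\lambda^{-1}=\omega p\kappa$ we get
\[
\frac{\lambda}{n-1}+\frac{\lambda^{-1}}{n+1}=p\kappa\,\frac{n+\omega}{n^2-1},\qquad
\lambda(n-1+\omega)+\lambda^{-1}(n+1+\omega)=p\kappa n .
\]
These identities show, for even and for odd $n$ respectively, that
\[
\zeta_n+1/\zeta_{n+1}=p\kappa\rho_n=p(c_n+\ell).
\]
Let $\gamma_n=(\zeta_n-p')/p$. By \eqref{E.contract} we have $\gamma_n=[c_n,w,\gamma_{n+1}]$. We take
\begin{equation}\label{E.alpha}
\alpha=\gamma_{n_0}=[c_{n_0},w,c_{n_0+1},w,\dots,c_{n_1-1},w,\gamma_{n_1}].
\end{equation}
There are $N=r(2r+2)$ digits before the last entry. To study the two ends, note that for even $n$
\[
\zeta_n=\lambda\rho_n\frac{n+1}{n+\omega},\qquad \zeta_n'=\frac{n_0^2}{\lambda(n-1)(n-\omega)} .
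\]

We first work $\ell$-adically. Since $|\omega-1|_\ell<\ell^{-8r}$, we have $|n\pm\omega|_\ell=|n\pm1|_\ell\ge1/(12r)$. So $|\zeta_{n_1}|_\ell=|p\kappa\rho_{n_1}|_\ell>|p|_\ell$, and hence $|\gamma_{n_1}|_\ell>1$. Therefore \eqref{E.alpha} is the beginning of the Ruban expansion of $\alpha$, and $\alpha_N=\gamma_{n_1}$. Moreover $|\zeta'_{n_0}|_\ell\le(12r)^2\ell^{-4r}<1$, so $|\alpha'|_\ell<1<|\alpha|_\ell$. Thus $\alpha$ is irrational and reduced, and $M=2$ by \eqref{E.ladic}.

Now let $\iota$ be the real embedding with $\iota(\lambda)>1$. Then $\iota(\lambda)>p\kappa-1$ and $0<\iota(\omega)<1$. For large $r$ we get
\[
\iota(\zeta_{n_1})>1.07\ell p-1.21>p',\qquad \iota(\zeta'_{n_0})<2/\iota(\lambda)<1\le p' .
\]
So $\iota(\alpha_N)>0$ and $\iota(\alpha')<0$. By \eqref{E.sign}, all of $\alpha_0,\dots,\alpha_N$ have negative norm.

If two of $\alpha_0,\dots,\alpha_{N-1}$ were equal, Lemma~\ref{L.reduced}(i) would give $\alpha_0=\alpha_j$ for some $0<j<N$. This is impossible, because $c_{n_0}$ occurs only once among the digits in \eqref{E.alpha}.

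Finally, $p$, $p'$ and $\kappa$ have logarithmic height $O(r)$, and hence so has $\lambda$. The number $\alpha$ is a fixed rational function of $p,p',\lambda$ and $n_0$. So $h(\alpha)\ll r$, whereas $N>2r^2$. As $r$ grows we obtain infinitely many numbers $\alpha$, since $N_\alpha\ge N$ is unbounded. \qed

\section{Algorithm}\label{S.algo}

Lemma~\ref{L.reduced} shows that the following procedure is correct. It stops by itself, so the value of the constant in Theorem~\ref{T.main} is not needed to run it.

\begin{algorithm}[H]
\caption{Testing the periodicity of the expansion of a quadratic irrational}
\begin{algorithmic}[1]
\REQUIRE A quadratic irrational $\alpha\in\Q_\ell$.
\STATE $\beta:=\alpha_M$ and $\gamma:=\beta$
\REPEAT
\IF{$\gamma\gamma'>0$}
\RETURN{not periodic}
\ENDIF
\STATE $\gamma:=1/(\gamma-\lfloor\gamma\rfloor_\ell)$
\UNTIL{$\gamma=\beta$}
\RETURN{periodic}
\end{algorithmic}
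\end{algorithm}

The procedure stores only two complete quotients. By Theorem~\ref{T.main} it performs $M+O_\ell(\Delta^{5/11})$ steps, and for the discriminants of Theorem~\ref{T.almost} it performs at most $M+2\log_2\Delta$ steps. On the numbers of Theorem~\ref{T.lower} it performs $\gg_\ell h(\alpha)^2$ steps.

\end{document}
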